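\documentclass[12pt,oneside]{amsart}

\usepackage{hyperref}
\usepackage[scale=0.7]{geometry}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}
\title[Quantitative Helly numbers]{Quantitative Helly Numbers of $\Z^d$ in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c(d,k)$ be the least number such that every finite family of convex sets in $\R^d$ with exactly $k$ common lattice points has a subfamily of at most $c(d,k)$ members with no further common lattice point. In high dimension this number was known only for $k\le4$, and for general $k$ the upper bounds were nearly $k$ times the lower bounds. We prove that
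$c(d,k)=2^{d+1}+\binom k3-k$ whenever $k\ge2$ and $d\ge k-1$. The upper bound holds in every dimension, and it gives $c(d,k)=(2+o(1))2^d$ for $1\le k=o(2^{d/3})$. We also prove $c(d,k)\le 2^{d+1}+2^{2d/3}k$ for all $d$ and $k$, and show that the coefficient of $k$ in such a bound must be exponential in $d$. Similar bounds hold for differences of lattices, and we obtain a colorful version with the optimal number of colors.
\end{abstract}

\maketitle

\section{Introduction}

Helly's theorem \cite{Helly} says that when finitely many convex sets in $\R^d$ have no common point, some $d+1$ of them already have none. In 1973 Doignon \cite{Doignon} found its counterpart for points of $\Z^d$, with $2^d$ in place of $d+1$. Bell \cite{Bell} and Scarf \cite{Scarf} reached the same result from integer programming, where it bounds the number of constraints needed to certify that a system is infeasible. Our paper concerns the next question: how many constraints are needed to certify that a system has exactly $k$ integer solutions? This number controls sampling algorithms for the $k$ best solutions of an integer program \cite{ABDL}, and it is the main input to the quantitative Tverberg theorems for lattices \cite{DLRS}. See \cite{DGMM} for a survey.

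Call $S\subset\R^d$ \emph{discrete} if each bounded set contains finitely many of its points. For such $S$ and an integer $k\ge0$, the \emph{quantitative Helly number} $c(S,k)$ is the least $t\ge 0$ such that
\begin{equation*}
\Bigl\lvert S\cap\bigcap\F\Bigr\rvert=k
\quad\Longrightarrow\quad
\Bigl\lvert S\cap\bigcap\G\Bigr\rvert=k\ \text{ for some $\G\subset\F$ with $\abs{\G}\le t$}
\end{equation*}
holds for every finite family $\F$ of convex sets in $\R^d$. We abbreviate $c(\Z^d,k)$ to $c(d,k)$. Doignon's theorem is the statement $c(d,0)=2^d$.

Aliev, Bassett, De Loera and Louveaux \cite{ABDL} proved that $c(d,k)=O(k2^d)$ for $k\ge1$ and that $c(d,1)=2^{d+1}-2$, and they raised the problem of finding the other values. Chestnut, Hildebrand and Zenklusen \cite{CHZ} replaced the factor $k$ by a slightly sublinear function of $k$. The closest earlier work is by Averkov, Gonz\'alez Merino, Paschke, Schymura and Weltge \cite{AGPSW}. They proved that
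\begin{equation}\label{eq:old}
c(d,k)\le\Bigl\lfloor\frac{k+1}2\Bigr\rfloor(2^d-2)+2^d,
\end{equation}
determined $c(d,k)$ for $k\le4$, and showed that $c(d,k)=\Theta\bigl(k^{(d-1)/(d+1)}\bigr)$ when $d$ is fixed and $k$ grows. The opposite regime, where $d$ is large compared with $k$, remained open. To our knowledge, no formula in $d$ was known for any $k\ge5$, and it was not known whether $\limsup_{d}c(d,k)/2^d$ is bounded as a function of $k$.

We settle this regime. The idea comes from De Loera, La Haye, Oliveros and Rold\'an-Pensado \cite[Theorem 1.4]{DLOR}, who bounded the ordinary Helly number of a lattice with several sublattices removed. They take three lattice points of equal parity and recover each of them as a signed sum of the three midpoints. They use this to rule out a triangle whose midpoints lie in one sublattice. We use it to count triangles, over all parity classes at once, and the count turns out to be exact.

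\medskip
\noindent Our results are the following.

\subsection*{Exact values in high dimension}

In Section \ref{sec:exact} we prove our main theorem.

\begin{theorem}\label{thm:exact}
For all $d\ge1$ and $k\ge2$,
\[
2^{d+1}-k\ \le\ c(d,k)\ \le\ 2^{d+1}+\binom k3-k.
\]
If $d\ge k-1$, then the upper bound is attained.
\end{theorem}

For $k=2,3,4$ the formula agrees with the values in \cite{AGPSW}. The first new cases are $c(d,5)=2^{d+1}+5$ for $d\ge4$ and $c(d,6)=2^{d+1}+14$ for $d\ge5$. The theorem also shows that $c(d,k)=(2+o(1))2^d$ as $d\to\infty$, uniformly for $1\le k=o(2^{d/3})$. So the factor depending on $k$ in the earlier bounds can be dropped for exponentially many $k$. We do not determine the exact value when $k>d+1$.

\subsection*{Larger \texorpdfstring{$k$}{k} and differences of lattices}

In Section \ref{sec:large} we lower the coefficient of $k$ in \eqref{eq:old} by an exponential factor, and we show that it has to remain exponential.

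\begin{theorem}\label{thm:linear}
For all $d\ge1$ and $k\ge0$ we have $c(d,k)\le 2^{d+1}+(2^{2d/3}-1)k$. On the other hand, for every $d\ge9$ there is a $k\ge1$ with
\[
c(d,k)\ge 2^{d+2}+\Bigl(\tfrac14\,2^{d/2}e^{-\sqrt{2d}}-1\Bigr)k.
\]
\end{theorem}

We then turn to the sets studied in \cite{DLOR}. Write $R_m$ for the least $n$ such that every coloring of the edges of $K_n$ with $m$ colors has a monochromatic triangle.

\begin{theorem}\label{thm:diff}
Let $S=\Z^d\setminus(L_1\cup\dots\cup L_m)$, where each $L_i$ is a translate of a sublattice of $\Z^d$, and let $R=R_{m+1}$. Then
\[
c(S,k)\le (R-1)2^d+\min\Bigl\{\binom k3,\ R\,2^{2d/3}k\Bigr\}-k.
\]
\end{theorem}

For fixed $m$, the earlier bounds were of order $k2^d$. They follow by combining \cite{DLOR} with the version of \eqref{eq:old} for general discrete sets in \cite{AGPSW}; see \cite{DLRS} for a previous estimate.

\subsection*{A colorful version}

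In Section \ref{sec:color} we combine Theorem \ref{thm:exact} with a method of Lov\'asz. This gives the exact number of colors in the colorful quantitative Doignon theorem in high dimension.

\section{Tools to compute quantitative Helly numbers}\label{sec:tools}

Hoffman \cite{Hoffman} showed that the Helly number of a discrete set $S$ can be read off from the polytopes that meet $S$ only in their vertices. For $c(S,k)$ one has to allow $k$ exceptions.

\begin{definition}
An \emph{$(S,k)$-polytope} is the convex hull $P$ of finitely many points of $S$, such that at most $k$ points of $P\cap S$ are not vertices of $P$.
\end{definition}

The next lemma is a form of the description of $c(S,k)$ given in \cite{AGPSW}. For completeness we include a proof, which follows Bell's method of relaxing inequalities \cite{Bell}.

\begin{lemma}\label{lem:poly}
Let $S\subset\R^d$ be discrete. Then $c(S,k)$ is the supremum of $0$ and the numbers $\abs{P\cap S}-k$, where $P$ ranges over all $(S,k)$-polytopes.
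\end{lemma}

\begin{proof}
Let $P$ be an $(S,k)$-polytope such that $Z=P\cap S$ has more than $k$ points. Choose $Y\subset Z$ of size $k$ containing all the non-vertices. For $x\in Z\setminus Y$, the set $\conv(Z\setminus\{x\})$ meets $S$ in $Z\setminus\{x\}$. The common points of these sets in $S$ are exactly the points of $Y$, and omitting any one set creates a new common point. Hence $c(S,k)\ge\abs Z-k$.

Conversely, let $K_1,\dots,K_t$, with $t\ge1$, be convex sets whose intersection meets $S$ in a set $Y$ of size $k$, and suppose that no proper subfamily has this property. For each $i$ pick $x_i\in S\setminus K_i$ lying in all the other sets. Let $W$ be the finite set $S\cap\conv(Y\cup\{x_1,\dots,x_t\})$.

For each $i$ and each $w\in W\setminus K_i$, choose an open halfspace that contains $W\cap K_i$ but not $w$. After a perturbation, we may assume that its defining linear function is injective on $W$. Together these halfspaces cut $W$ down to $Y$. Take a minimal collection $\{\ell_j<b_j\}$, $j=1,\dots,s$, that still does so. Only halfspaces chosen for $K_i$ can exclude $x_i$, so $s\ge t$.

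Now take $j=1,\dots,s$ in turn. By minimality, some point of $W\setminus Y$ satisfies all the inequalities other than the $j$th. Let $u_j$ minimize $\ell_j$ among such points, and raise $b_j$ to $\ell_j(u_j)$. This admits no new point of $W$. At the end we have $\ell_j(u_j)=b_j$, and $\ell_i(u_j)<b_i$ for $i\ne j$.

Let $P=\conv(Y\cup\{u_1,\dots,u_s\})$. Each $u_j$ is a vertex of $P$, since it is the unique maximizer of $\ell_j$. A point of $P\cap S$ lies in $W$ and satisfies $\ell_j\le b_j$ for all $j$. So it either belongs to $Y$ or, by injectivity, equals some $u_j$. Thus $P$ is an $(S,k)$-polytope with $\abs{P\cap S}-k=s\ge t$.
\end{proof}

Our second tool is the counting form of the midpoint argument of \cite{DLOR}. A \emph{parity class} is one of the $2^d$ cosets of $2\Z^d$ in $\Z^d$.

\begin{definition}
Let $S\subset\Z^d$. A set of three distinct points in one parity class is an \emph{$S$-triple} if all three of its midpoints belong to $S$.
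\end{definition}

\begin{lemma}\label{lem:triples}
Let $S\subset\Z^d$ and let $P$ be an $(S,k)$-polytope. Then $P\cap S$ contains at most $\binom k3$ $S$-triples.
\end{lemma}

\begin{proof}
The midpoints $m_1,m_2,m_3$ of an $S$-triple in $P$ are distinct points of $P\cap S$, and none of them is a vertex of $P$. They determine the triple, which is
\begin{equation}\label{eq:recover}
\{\,m_1+m_2-m_3,\ \ m_1-m_2+m_3,\ \ -m_1+m_2+m_3\,\}.
\end{equation}
So distinct $S$-triples give distinct three-element sets of non-vertices.
\end{proof}

In particular, if a $(\Z^d,k)$-polytope has $n_C$ points in the parity class $C$, then
\begin{equation}\label{eq:count}
\sum_C\binom{n_C}3\le\binom k3.
\end{equation}

\section{Exact values in high dimension}\label{sec:exact}

To match \eqref{eq:count} we need a polytope with at least two points in every parity class, in which every three non-vertices are the midpoints of a triple. We describe it first and verify its properties afterwards.

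\begin{example}\label{ex:main}
Let $2\le k\le d+1$. We work in the affine lattice
\[
\Lambda=\{x\in\Z^{d+1}:x_1+\dots+x_{d+1}=1\},
\]
which is identified with $\Z^d$ by the partial sums $s_t(x)=x_1+\dots+x_t$, $1\le t\le d$. Put $Y=\{e_1,\dots,e_k\}$. The parity class of $x\in\Lambda$ is determined by the set $T$ of positions of its odd coordinates, and $T$ can be any subset of $\{1,\dots,d+1\}$ of odd size. For such a set $T=\{t_1<\dots<t_{2r+1}\}$ define
\[
j(T)=\min\{t_1,k\},\qquad
a_T=e_{t_1}-e_{t_2}+\dots+e_{t_{2r+1}},\qquad
b_T=2e_{j(T)}-a_T.
\]
Let $Z_0$ consist of all the points $a_T$ and $b_T$. Let $\sigma$ be a cyclic permutation of $\{1,\dots,k\}$, and let $Z_1$ consist of the points
\[
-e_i+e_j+e_l\quad(1\le i<j<l\le k)
\qquad\text{and}\qquad
u_l=2e_{\sigma(l)}-e_l\quad(1\le l\le k).
\]
Finally, put $Z=Z_0\cup Z_1$.

We count $Z$ by parity classes. The class of $T=\{l\}$ with $l\le k$ contains the two points $a_T=b_T=e_l$ and $u_l$. The class of $T=\{i<j<l\}$ with $l\le k$ contains the three points $e_i-e_j+e_l$, $e_i+e_j-e_l$ and $-e_i+e_j+e_l$. Every other class contains the two distinct points $a_T$ and $b_T$. Therefore
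\[
\abs Z=2^{d+1}+\binom k3.
\]
\end{example}

In partial-sum coordinates, $Z_0$ is the unit cube together with reflections of its pieces through the points of $Y$. With a single center of reflection it would be the classical configuration of two cubes sharing a vertex.

\begin{lemma}\label{lem:convex}
In Example \ref{ex:main}, no point $z\in\Lambda\setminus Y$ lies in $\conv(Z\setminus\{z\})$.
\end{lemma}

\begin{proof}
Suppose that $z\in\Lambda\setminus Y$ is a convex combination of points of $Z\setminus\{z\}$. Call a point \emph{used} if its coefficient is positive. If a linear function is at most $\beta$ on the used points and equals $\beta$ at $z$, then it equals $\beta$ on all of them. The same holds for lower bounds, and we apply this repeatedly.

All coordinates of points of $Z$ are at least $-1$. The only coordinates larger than $1$ are equal to $2$. They are the coordinate $\sigma(l)$ of $u_l$, and the coordinate $k$ of the points $b_T$ with $t_1>k$. The latter points have no negative entry among their first $k$ coordinates. We distinguish two cases.

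\smallskip
1. Some point $v\in Z_1$ is used.

Suppose first that $z$ has no negative coordinate. Then $z=e_j$, and $j>k$ because $z\notin Y$. Every point of $Z$ has $x_j\le1$, so every used point has $x_j=1$. This is false for $v$.

Hence $z_l=-1$ for some $l$, and every used point has $x_l=-1$. The point $v$ has just one negative coordinate, and its position is at most $k$. So $l\le k$, and $l$ is the only negative coordinate of $z$. Thus $z=e_p+e_q-e_l$ with $p,q\ne l$.

Among the points of $Z$ with $x_l=-1$, only $u_l$ has a coordinate larger than $1$. If $p=q$, then every used point has $x_p=2$ and so equals $u_l$. This makes $z$ itself a used point, a contradiction. If $p\ne q$, we may assume that $p\ne\sigma(l)$. Then every used point has $x_p=1$, so $u_l$ is not used. It follows that every used point also has $x_q=1$. Hence $v=z$, again a contradiction.

\smallskip
2. All used points lie in $Z_0$.

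Let $j=j(T)$. Both $a_T$ and $b_T$ have $s_t=0$ for $t<j$, and if $j<k$ then both have $s_j=1$. For $t\ge j$ we have
\begin{equation}\label{eq:cubes}
s_t(a_T)\in\{0,1\}\qquad\text{and}\qquad s_t(b_T)=2-s_t(a_T)\in\{1,2\}.
\end{equation}
In particular, if $t<k$ and a point of $Z_0$ has $s_1=\dots=s_{t-1}=0$, then it has $s_t\in\{0,1\}$.

Now let $j$ be the least index smaller than $k$ with $s_j(z)\ne0$, and let $j=k$ if there is none. The numbers $s_t(z)$ are integers. So induction on $t$ shows that every used point agrees with $z$ in $s_t$ for all $t\le\min\{j,k-1\}$. Consequently every used point is $a_T$ or $b_T$ for some $T$ with $j(T)=j$.

Since $z\ne e_j$, there is a $t\ge j$ with $s_t(z)\ne1$. By \eqref{eq:cubes}, either $s_t(z)=0$ and all used points have the form $a_T$, or $s_t(z)=2$ and all of them have the form $b_T$. In both cases the used points are vertices of one unit lattice cube, in partial-sum coordinates. A lattice point in the convex hull of such vertices is one of them. So $z$ is a used point, a contradiction.
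\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:exact}]
Let $P$ be a $(\Z^d,k)$-polytope with $n_C$ points in the parity class $C$. Every integer $n\ge0$ satisfies $n\le2+\binom n3$. By \eqref{eq:count},
\begin{equation}\label{eq:main}
\abs{P\cap\Z^d}=\sum_Cn_C\le2^{d+1}+\sum_C\binom{n_C}3\le2^{d+1}+\binom k3.
\end{equation}
The upper bound now follows from Lemma \ref{lem:poly}.

Assume that $d\ge k-1$ and take the set $Z$ of Example \ref{ex:main}. Lemma \ref{lem:convex} shows that $\conv(Z)\cap\Lambda=Z$ and that every point of $Z\setminus Y$ is a vertex. So $\conv(Z)$ is a $(\Lambda,k)$-polytope with $2^{d+1}+\binom k3$ lattice points, and Lemma \ref{lem:poly} gives equality.

Finally, the example with $k=2$ exists in every dimension and has $2^{d+1}$ lattice points. It is a $(\Lambda,k)$-polytope for every $k\ge2$, so $c(d,k)\ge2^{d+1}-k$.
\end{proof}

Minkowski \cite{Minkowski} showed that a strictly convex body, symmetric about the origin and with no other interior lattice point, contains at most $2^{d+1}-1$ lattice points. We obtain an extension that does not need symmetry.

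\begin{coro}
A strictly convex body in $\R^d$ with exactly $k$ interior lattice points contains at most $2^{d+1}+\binom k3$ lattice points. This is best possible for $2\le k\le d+1$.
\end{coro}

\begin{proof}
Lattice points on the boundary of the body are extreme. So the convex hull of all its lattice points is a $(\Z^d,k)$-polytope, and \eqref{eq:main} applies.

For sharpness, identify $\Lambda$ with $\Z^d$ and let $P=\conv(Z)$. For each $x\in Z\setminus Y$ take a closed ball that has $x$ on its boundary and the rest of $P$ in its interior. The intersection of these balls contains finitely many lattice points outside $P$. Remove each of them by intersecting with a further ball that has $P$ in its interior. The resulting body is strictly convex, its lattice points are those of $Z$, and the interior ones are those of $Y$.
\end{proof}

Equality in \eqref{eq:main} forces $n_C\in\{2,3\}$ for every $C$, with exactly $\binom k3$ classes of size three. So the formula of Theorem \ref{thm:exact} fails as soon as $\binom k3>2^d$. We do not know where it first fails.

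\begin{question}
Is there an $\varepsilon>0$ such that $c(d,k)=2^{d+1}+\binom k3-k$ whenever $2\le k\le2^{\varepsilon d}$?
\end{question}

\section{Larger \texorpdfstring{$k$}{k} and differences of lattices}\label{sec:large}

\subsection{Bounds that are linear in \texorpdfstring{$k$}{k}}

When $k$ is large, most parity classes may contain many points, and it is better to apply H\"older's inequality to \eqref{eq:count}.

For the lower bound we use Siegel's mean value theorem \cite{Siegel}. For $d\ge2$ there is a probability measure on the lattices $L\subset\R^d$ of determinant one such that
\[
\E\,\abs{(L\setminus\{0\})\cap A}=\vol(A)
\]
for every bounded Borel set $A$. We certify vertices by means of balls with a prescribed diameter, a device that also appears in Elekes' volume bound \cite{Elekes}.

\begin{proof}[\bf Proof of Theorem \ref{thm:linear}]
Let $P$ be a $(\Z^d,k)$-polytope with $n_C$ points in the class $C$, and put $p_C=\max\{n_C-2,0\}$. Since $p_C^3\le6\binom{n_C}3$, inequality \eqref{eq:count} gives $\sum_Cp_C^3\le k^3$. There are $2^d$ classes, so H\"older's inequality yields $\sum_Cp_C\le2^{2d/3}k$. Hence $\abs{P\cap\Z^d}\le2^{d+1}+2^{2d/3}k$, and Lemma \ref{lem:poly} gives the first statement.

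Now let $d\ge9$ and put $s=\sqrt{2/d}<\frac12$. Let $B$ be the closed ball centered at the origin with $\vol(B)=2^{d+3}$, and let $B'=\sqrt{1/2+s}\,B$. Then
\[
\vol(B')=8\cdot2^{d/2}(1+2s)^{d/2}\le8\cdot2^{d/2}e^{\sqrt{2d}}.
\]
For $v\in B$ let $D_v=\{u:u\cdot u\le u\cdot v\}$. This is the ball with diameter $[0,v]$, so $\vol(D_v)\le8$. If $u\in D_v\setminus B'$, then $u\cdot v>(\frac12+s)\abs v^2$. Thus $D_v\setminus B'$ lies in a cap of $D_v$ whose distance from the center is $2s$ times the radius. This cap fits in a ball of $\sqrt{1-4s^2}$ times that radius, so
\[
\vol(D_v\setminus B')\le8(1-4s^2)^{d/2}\le8e^{-4}<\tfrac14.
\]

Let $\Gamma$ be a translate of a lattice and put $Y=\Gamma\cap B'$. Let $Z$ be the set of those $v\in\Gamma\cap B$ for which $D_v\setminus B'$ contains no point of $\Gamma$ other than $v$. Note that $Y\subset Z$, because $D_v\subset B'$ when $v\in B'$. If $u\in\Gamma\setminus Y$, then every $v\in Z\setminus\{u\}$ has $u\notin D_v$, that is, $u\cdot v<u\cdot u$. Hence $u\notin\conv(Z\setminus\{u\})$. So if $Z$ is nonempty, then $\conv(Z)$ is a $(\Gamma,\abs Y)$-polytope whose points in $\Gamma$ are those of $Z$.

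Choose $L$ at random as in Siegel's theorem, and let $\Gamma=L+x$ with $x$ uniform in $\R^d/L$. Averaging over $x$ turns sums over $\Gamma$ into integrals. Thus $\E\abs{\Gamma\cap B}=\vol(B)$ and $\E\abs Y=\vol(B')$. In the same way, the expected number of pairs of distinct points $v\in\Gamma\cap B$ and $u\in\Gamma\cap(D_v\setminus B')$ is
\[
\int_B\E\,\bigl\lvert(L\setminus\{0\})\cap\bigl((D_v\setminus B')-v\bigr)\bigr\rvert\,dv
=\int_B\vol(D_v\setminus B')\,dv\le\tfrac14\vol(B).
\]
Therefore $\E\abs Z\ge\frac34\vol(B)=6\cdot2^d$. With $\theta=\frac14\,2^{d/2}e^{-\sqrt{2d}}$ we obtain
\[
\E\bigl(\abs Z-\theta\abs Y\bigr)\ge6\cdot2^d-2\cdot2^d=2^{d+2}.
\]
Fix $\Gamma$ with $\abs Z-\theta\abs Y\ge2^{d+2}$ and let $k=\abs Y$. Since $\Gamma$ is an affine image of $\Z^d$, Lemma \ref{lem:poly} gives $c(d,k)\ge2^{d+2}+(\theta-1)k$. Finally $k\ge1$, because $c(d,0)=2^d$.
\end{proof}

\begin{question}
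Let $\theta_d$ be the least number such that $c(d,k)\le2^{d+1}+\theta_dk$ for all $k$. By Theorem \ref{thm:linear}, $2^{d/2-o(d)}\le\theta_d\le2^{2d/3}$. What is the correct exponent?
\end{question}

\subsection{Differences of lattices}

Here the midpoint of two points of equal parity may fall outside $S$. We deal with this by the Ramsey argument of \cite{DLOR}, with one additional color for the midpoints that do lie in $S$.

\begin{proof}[\bf Proof of Theorem \ref{thm:diff}]
We first show that any $R$ points of $S$ in one parity class contain an $S$-triple. Give a pair of these points the color $0$ if its midpoint lies in $S$. Otherwise give it a color $i$ such that the midpoint lies in $L_i$. There are $m+1$ colors, so some triangle is monochromatic. If its color were $i\ge1$, then \eqref{eq:recover} would put its vertices in $L_i$, since $L_i$ is closed under $(x,y,z)\mapsto x+y-z$. So its color is $0$, and it is an $S$-triple.

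Let $P$ be an $(S,k)$-polytope. Suppose that $P\cap S$ has $n_C$ points and $\tau_C$ $S$-triples in the class $C$. By Lemma \ref{lem:triples}, $\sum_C\tau_C\le\binom k3$.

As long as at least $R$ points of a class remain, we can find an $S$-triple among them and delete one of its points. This shows that $n_C\le R-1+\tau_C$, and so
\[
\abs{P\cap S}\le(R-1)2^d+\binom k3.
\]
If $n_C\ge R$, then averaging over the $R$-element subsets of the class also gives
\[
\tau_C\ge\binom{n_C}3\Big/\binom R3\ge(n_C/R)^3.
\]
By H\"older's inequality, the classes with $n_C\ge R$ contain at most $R\,2^{2d/3}k$ points of $P\cap S$ in total. The other classes contain at most $(R-1)2^d$. Both bounds now follow from Lemma \ref{lem:poly}.
\end{proof}

\section{A colorful version}\label{sec:color}

Lov\'asz's proof of the colorful Helly theorem (see \cite{Barany}) was put into a general form in \cite[Section 5]{DLOR}. There it is shown to apply to the property of containing a given number of lattice points, with as many colors as the corresponding Helly number. Theorem \ref{thm:exact} identifies that number. We repeat the short argument in our setting.

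\begin{coro}
Let $2\le k\le d+1$ and $N=2^{d+1}+\binom k3-k$. Let $\F_1,\dots,\F_N$ be nonempty finite families of convex sets in $\R^d$. Suppose that $K_1\cap\dots\cap K_N$ contains more than $k$ lattice points for every choice of $K_i\in\F_i$. Then $\bigcap\F_i$ contains more than $k$ lattice points for some $i$. The statement is false with $N-1$ families.
\end{coro}

\begin{proof}
The quantity $\binom j3-j$ is nondecreasing for $j\ge2$. Also $c(d,0)=2^d$ and $c(d,1)=2^{d+1}-2$ by \cite{Doignon,ABDL}. So Theorem \ref{thm:exact} gives $c(d,j)\le N$ for all $j\le k$. Consequently, if every $N$ members of a finite family of convex sets share more than $k$ lattice points, then so does the whole family.

After intersecting with a large ball, we may assume that all our sets are bounded. Fix a linear function $\ell$ that is injective on $\Z^d$. For each choice of one set from each of $N-1$ of the families, record the $(k+1)$st smallest value of $\ell$ on the common lattice points of the chosen sets. Let $\beta$ be the largest recorded value. We may assume that it comes from $K_1\in\F_1,\dots,K_{N-1}\in\F_{N-1}$. Put $H=\{\ell\le\beta\}$. Then $K_1\cap\dots\cap K_{N-1}\cap H$ contains exactly $k+1$ lattice points.

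Take any $K_N\in\F_N$. By the hypothesis and the choice of $\beta$, every $N$ of the sets $K_1,\dots,K_N,H$ share more than $k$ lattice points. Hence all of them do, and $K_N$ contains the $k+1$ points above. Since $K_N$ was arbitrary, these points lie in $\bigcap\F_N$.

For the last statement, let each of the $N-1$ families consist of the $N$ sets $\conv(Z\setminus\{x\})$, $x\in Z\setminus Y$, from Example \ref{ex:main}. Any $N-1$ of these sets share more than $k$ lattice points, while all $N$ share exactly $k$.
\end{proof}

\end{document}
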